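# A Torelli theorem for the zeta functions of moduli of Higgs bundles

Claude

*Autonomous unpublished manuscript*

## Abstract

The number of stable $GL_n$-Higgs bundles of coprime rank and degree on a curve over a finite field is a function of the zeta function of the curve. We show that the numbers attached to general reductive groups determine the curve itself. Two curves of genus at least two over a finite field have the same number of semistable $G$-Higgs bundles, for every connected reductive group $G$ and every degree, if and only if their function fields are isomorphic. We also show that a curve of genus at least two over a finitely generated field of characteristic zero is determined, over the algebraic closure, by the Galois representations on the cohomology of its Higgs moduli spaces.

## 1. Introduction

One degenerates a moduli space of bundles in order to compute its invariants by lowering the genus. For Higgs bundles, a semi-stable degeneration was constructed by Balaji, Barik and Nagaraj [BBN], and Das [Da] proved that it carries a relative log-symplectic form. Any such computation raises the question of how the answer depends on the curve.

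In the best understood cases, the curve enters only through its $H^1$. By Harder and Narasimhan [HN], the number of stable vector bundles of coprime rank and degree over a finite field is a function of the zeta function of the curve. Schiffmann [Sc] and Mellit [Me] proved the same for Higgs bundles. These invariants therefore cannot separate two curves with isogenous Jacobians. For $SL_n$, Prym varieties of cyclic covers also appear [Hi], [HT], [GWZ], [MS], but only up to isogeny and summed over all covers.

We study the following question. How much of a curve is retained by the zeta functions of its Higgs moduli spaces? We show that the whole curve is retained.

Let $X$ be a curve over a finite field $k$, let $G$ be a connected reductive group over $k$, and let $d\in\pi_1(G)$. We denote by $m_{G,d}(X/k)$ the number of semistable $G$-Higgs bundles of degree $d$ on $X$, each counted with weight $1/|\mathrm{Aut}|$. The following is proved in §5.

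**Theorem 1.1.** *Let $X$ and $Y$ be curves of genus at least two over $\mathbb F_q$.*

1. *Suppose that $m_{G,d}(X/\mathbb F_{q^e})=m_{G,d}(Y/\mathbb F_{q^e})$ for every split connected reductive $G$, every $d$ and every $e\geq1$. Then $Y$ is isomorphic over $\overline{\mathbb F}_q$ to a Frobenius twist of $X$.*
2. *We have $m_{G,d}(X/\mathbb F_q)=m_{G,d}(Y/\mathbb F_q)$ for every connected reductive $G$ over $\mathbb F_q$ and every $d$ if and only if the function fields of $X$ and $Y$ are isomorphic.*

There is no restriction on the characteristic. In characteristic zero, let $M_{G,d}(X)$ denote the moduli space of semistable $G$-Higgs bundles of degree $d$. In §6 we prove the following.

**Theorem 1.2.** *Let $X$ and $Y$ be curves of genus at least two over a finitely generated field $K$ of characteristic zero, and fix a prime $\ell$. Suppose that for every split connected reductive $G$ and all $d$ and $i$, the Galois representations*
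$$H^i(M_{G,d}(X)_{\overline K},\mathbb Q_\ell)\quad\text{and}\quad H^i(M_{G,d}(Y)_{\overline K},\mathbb Q_\ell)$$
*have isomorphic semisimplifications. Then $X_{\overline K}\cong Y_{\overline K}$.*

The Torelli theorem of Biswas and Gómez [BG] starts from an isomorphism between the moduli spaces themselves. Here we assume only equalities of numbers, or of characters. No lattice, polarisation, cup product or action of the Jacobian is given.

The proof has three steps.

- In §3 we regard the number of rank $n$ Higgs bundles with determinant $L$ as a function of $L$, and compute its Fourier coefficients at characters of order exactly $n$. Their parts of lowest weight are the Fourier coefficients of the characteristic function of $X(k)\subset\mathrm{Pic}^1(X)$.
- In §4 we construct reductive groups whose Higgs counts are all the correlations of these functions.
- In §5 we show that equality of the correlations produces an isomorphism of Picard groups which carries one curve to the other.

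The first step uses the endoscopic decomposition of Maulik and Shen [MS]. The third adapts Lovász's method of counting homomorphisms [Lo]. It ends with a theorem of Zilber [Zi], which answered a question of Bogomolov, Korotiaev and Tschinkel [BKT].

The closest earlier result is due to Booher and Voloch [BV]. They combined Fourier inversion with Zilber's theorem to recover a curve from the $L$-functions of its unramified characters. They assume that an isomorphism of the groups of points of the Jacobians is given and that it matches the individual $L$-functions. We follow them in this last step. Our task is to construct such an isomorphism from the point counts.

We use infinitely many groups, and we do not know whether the groups $SL_n$ alone suffice. We also do not prove the analogue of Theorem 1.2 for rational Hodge structures.

### 1.1. Notation and convention

- A curve is smooth, projective and geometrically connected, of genus $g\geq2$. We denote its canonical bundle by $\omega$ and its Jacobian by $J$ or $J_X$. We regard $X$ as a subvariety of $\mathrm{Pic}^1$.
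- A Frobenius twist of a curve over $\mathbb F_q$ is its base change by an automorphism of $\mathbb F_q$.
- For a finite field $k$, we denote by $p$ its characteristic and by $k_e$ its extension of degree $e$. We fix $\ell\neq p$ and an isomorphism $\overline{\mathbb Q}_\ell\cong\mathbb C$.
- A $G$-Higgs bundle is a cotangent vector to the stack of $G$-bundles, i.e., a $G$-bundle $P$ with a section $\phi$ of $\mathfrak g^*_P\otimes\omega$. This convention matters only in characteristics where $\mathfrak g\not\cong\mathfrak g^*$.
- Semistability is tested, over the algebraic closure, on the parabolic reductions whose nilpotent radical is annihilated by $\phi$.

## 2. Preliminaries

### 2.1. On moduli of Higgs bundles

Let $n\geq2$ and $N=n^2(g-1)+1$. The stable Higgs bundles $(E,\phi)$ of rank $n$ and degree one have a smooth quasi-projective fine moduli space $M_n$ of dimension $2N$, with proper Hitchin map. This holds in every characteristic, and also over a discrete valuation ring [Ni], [dCZ, §3].

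We recall the reason for smoothness. Deformations are governed by the complex
$$\mathcal C_\bullet=\big[\mathcal End\,E\xrightarrow{[\cdot,\phi]}\mathcal End\,E\otimes\omega\big].$$
By stability and Serre duality, the trace is an isomorphism $\mathbb H^2(\mathcal C_\bullet)\to H^1(\omega)$. It sends the obstruction for $(E,\phi)$ to the obstruction for $(\det E,\mathrm{tr}\,\phi)$, which vanishes.

Let $B_n$ denote the fixed locus of the action of $\mathbb G_m$ which scales $\phi$. It is smooth and projective. Its points are the stable Hodge bundles
$$E=E_1\oplus\dots\oplus E_l,\qquad \phi(E_i)\subset E_{i+1}\otimes\omega .$$
The type $(\mathrm{rk}\,E_1,\dots,\mathrm{rk}\,E_l)$ is locally constant on $B_n$.

Every point of $M_n$ has a limit in $B_n$, with the same determinant. At a fixed point, Serre duality pairs the weights $w$ and $1-w$ of the tangent space. So the part of positive weight has dimension $N$. By the Białynicki-Birula decomposition [BB], [He], the points with a given limit form an affine space of dimension $N$.

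**Definition 2.1.** Let $k$ be finite and $L\in\mathrm{Pic}^1(X_k)$. We denote by $F_n(L;k)$ the number of $k$-points of $B_n$ with determinant $L$.

Thus $M_n$ has $|k|^NF_n(L;k)$ points with determinant $L$. Tensoring with $A\in J(k)$ gives
$$F_n(L\otimes A^n;k)=F_n(L;k).\tag{2.1}$$

### 2.2. On the action of the torsion points of the Jacobian

Let $X$ be a complex curve. Let $M_{n,L}\subset M_n$ be the locus where $\det E\cong L$ and $\mathrm{tr}\,\phi=0$. The group $\Gamma=J[n]$ acts on it by tensor product. We denote by $M_{n,L}^\gamma$ the fixed locus of $\gamma\in\Gamma$, and we denote isotypic components by subscripts.

**Theorem 2.2** (Maulik–Shen [MS]). *Let $\kappa$ be the character of $\Gamma$ given by the Weil pairing with $\gamma$. Then, up to a shift of degree,*
$$H^*(M_{n,L},\mathbb C)_\kappa\cong H^*(M_{n,L}^\gamma,\mathbb C)_\kappa .$$

We use only the equality of the total dimensions.

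### 2.3. On $L$-functions

Let $k$ be finite. Let $\chi$ be a character of finite order of $\mathrm{Pic}(X_k)$ which is non-trivial on $J(k)$. Put
$$c_m(\chi)=\sum_{D\geq0,\ \deg D=m}\chi(D).$$
By Weil,
$$\sum_m c_m(\chi)z^m=\prod_{i=1}^{2g-2}(1-\alpha_iz),\qquad |\alpha_i|=|k|^{1/2}.\tag{2.2}$$
If we replace $k$ by $k_e$ and $\chi$ by $\chi\circ\mathrm{Nm}$, then $\alpha_i$ is replaced by $\alpha_i^e$.

By Riemann–Roch, $c_{2g-2}(\chi)=\chi(\omega)|k|^{g-1}$. If $\chi^2=1$, then (2.2) is the quotient of the zeta function of a double cover by that of $X$, so its leading coefficient is $|k|^{g-1}$. Therefore
$$\chi^2=1\ \Longrightarrow\ \chi(\omega)=1.\tag{2.3}$$

The Lang isogeny attaches to any character $\chi$ of finite order a rank one local system on $\mathrm{Pic}^1$ with trace function $\chi$. Its order over $\overline k$ is the order of $\chi|_{J(k)}$. Every Frobenius-invariant rank one local system of finite order on $\mathrm{Pic}^1_{\overline k}$ arises in this way.

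### 2.4. On the abstract Jacobian

**Theorem 2.3** (Zilber [Zi]; see also [BV]). *Let $X$ and $Y$ be curves of genus at least two over $\overline{\mathbb F}_p$, with points $x_0$ and $y_0$. Let $\psi:J_X(\overline{\mathbb F}_p)\to J_Y(\overline{\mathbb F}_p)$ be an isomorphism of abstract groups which maps $X-x_0$ onto $Y-y_0$. Then $\psi$ is the composite of the map induced by a field automorphism $\sigma$ and a bijective isogeny $J_X^\sigma\to J_Y$.*

A bijective morphism of curves is a power of Frobenius followed by an isomorphism. So, after changing $\sigma$, the induced bijection of the curves has the form $f\circ\sigma$, where $f:X^\sigma\to Y$ is an isomorphism.

We will also use the following elementary fact.

**Lemma 2.4.** *A non-zero point of $J$ can be written as $x-y$, with $x,y\in X$, in at most two ways.*

*Proof.* Suppose that $x-y\sim x'-y'$, with $x\neq y$ and $x\neq x'$. Then $x+y'$ and $x'+y$ are distinct linearly equivalent divisors. So $X$ is hyperelliptic, and $(x',y')$ is the image of $(y,x)$ under the hyperelliptic involution. ∎

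## 3. Fourier coefficients of the number of Higgs bundles

We first describe the components of $B_n$ of type $(1,\dots,1)$. Let $E=L_1\oplus\dots\oplus L_n$ be such a Hodge bundle. For $1\leq j\leq n-1$, let $D_j$ be the divisor of zeros of $L_{n-j}\to L_{n-j+1}\otimes\omega$, and put $m_j=\deg D_j$. The Hodge bundle is determined by $L_1$ and the $D_j$, and
$$\det E=L_1^{\,n}\otimes\omega^{-n(n-1)/2}\otimes\mathcal O\Big(\sum_j jD_j\Big).\tag{3.1}$$
So each component has the form $\mathrm{Pic}^b\times\prod_j\mathrm{Sym}^{m_j}X$, where $\sum jm_j\equiv1 \pmod n$ and $b$ is determined by $m=(m_j)$. Put
$$I_n=\Big\{m\in\{0,\dots,2g-2\}^{n-1}\ :\ \sum_j jm_j\equiv1\pmod n\Big\}.$$

Every $m\in I_n$ occurs. Indeed, for such $m$ the degrees of $L_1,\dots,L_n$ are non-increasing, and the invariant subbundles are the sums $L_i\oplus\dots\oplus L_n$. So the Higgs bundle is semistable, and it is stable because its degree is one.

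**Lemma 3.1.** *Let $X$ be a curve over $\mathbb C$ or $\overline{\mathbb F}_p$. Let $\kappa$ be a rank one local system of order exactly $n$ on $\mathrm{Pic}^1$. If $B$ is a component of $B_n$ which is not of type $(1,\dots,1)$, then $H^*(B,\det^*\kappa)=0$.*

*Proof.* We begin with the complex case. The local system $\kappa$ corresponds to a character of order $n$ of $\Gamma$, which we denote by the same letter. For a component $B$, let $B_L$ be its fibre over $L$. Since $B=(B_L\times J)/\Gamma$, we have
$$\dim H^*(B,{\det}^*\kappa)=2^{2g}\dim H^*(B_L)_\kappa .$$
The $\Gamma$-equivariant Białynicki-Birula decomposition of $M_{n,L}$ then gives
$$\sum_B\dim H^*(B,{\det}^*\kappa)=2^{2g}\dim H^*(M_{n,L})_\kappa.\tag{3.2}$$

For $1\leq j\leq n-1$ the local system $\kappa^j|_X$ is non-trivial. Its cohomology lies in degree one and has dimension $2g-2$. By (3.1), a component of type $(1,\dots,1)$ has twisted cohomology
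$$H^*(J)\otimes\bigotimes_j\wedge^{m_j}H^1(X,\kappa^j).$$
So these components contribute $2^{2g}\delta$ to the left side of (3.2), where
$$\delta=\sum_{m\in I_n}\prod_j\binom{2g-2}{m_j}.$$

It is enough to show that $\dim H^*(M_{n,L})_\kappa=\delta$. Let $\gamma\in\Gamma$ correspond to $\kappa$. Let $\pi:X_\gamma\to X$ be the associated cyclic cover of degree $n$, and let $P$ be its Prym variety. We recall the description of the fixed locus from [NR] and [MS]. We have $M_{n,L}^\gamma=Z/\mathrm{Gal}(\pi)$, where $Z$ is the space of rank one Higgs bundles on $X_\gamma$ whose direct image has determinant $L$ and trace zero. The space $Z$ has $n$ components, each a torsor under the product of $P$ and a vector space. The Galois group permutes them simply transitively, because $\deg L=1$. The group $\Gamma$ acts by translations, and permutes the components transitively with stabiliser $\ker\kappa$.

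Therefore $H^*(M_{n,L}^\gamma)\cong\wedge^*H^1(P)$, and $\Gamma$ acts on this space through an isomorphism $\Gamma/\ker\kappa\cong\mathrm{Gal}(\pi)$. Thus $H^*(M^\gamma_{n,L})_\kappa$ is the isotypic component of $\wedge^*H^1(P)$ for a faithful character of $\mathrm{Gal}(\pi)$. The representation $H^1(P)$ is the sum of the non-trivial characters, each with multiplicity $2g-2$. So this component has dimension $\delta$, and Theorem 2.2 completes the complex case.

Now let $X$ be a curve over $\overline{\mathbb F}_p$, and lift it to the ring $W$ of Witt vectors. By §2.1, $B_n$ lifts to a smooth projective $W$-scheme on which the type is locally constant. Since $\mathrm{Pic}^1$ is proper over $W$, the local system $\kappa$ extends over $W$. Its order on the geometric generic fibre is still $n$, because the specialisation map on fundamental groups is surjective. Notice that this also holds when $p$ divides $n$. The lemma follows from the complex case by smooth and proper base change. ∎

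**Proposition 3.2.** *Let $k$ be finite. Let $\kappa$ be a character of $\mathrm{Pic}(X_k)$ with $\kappa^n=1$, whose restriction to $J(k)$ has order exactly $n\geq2$. Then*
$$\frac1{|J(k)|}\sum_{L\in\mathrm{Pic}^1(X_k)}F_n(L;k)\,\kappa(L)=\sum_{m\in I_n}\ \prod_{j=1}^{n-1}c_{m_j}(\kappa^j).\tag{3.3}$$

*Proof.* The sum on the left is the sum of $\kappa(\det E)$ over $B_n(k)$. By Lemma 3.1 and the trace formula, only the Hodge bundles of type $(1,\dots,1)$ contribute.

Apply $\kappa$ to (3.1). We have $\kappa(L_1^n)=1$. We also have $\kappa(\omega)^{n(n-1)/2}=1$. This is clear for odd $n$, and for even $n$ it is (2.3) applied to $\kappa^{n/2}$. So the component indexed by $m$ contributes $|J(k)|\prod_jc_{m_j}(\kappa^j)$. By (2.2) this vanishes unless $m\in I_n$. ∎

**Remark 3.3.** The term of (3.3) indexed by $m$ is a sum of Weil numbers of weight $\sum m_j$. The only element of $I_n$ with $\sum m_j=1$ is $(1,0,\dots,0)$. The corresponding term is
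$$c_1(\kappa)=\sum_{x\in X(k)}\kappa(x).$$

## 4. Higgs bundles for a class of reductive groups

Let $k/k_0$ be a finite Galois extension with abelian group $\Delta$, and put $R=\mathbb Z[\Delta]$. The ring $R$ acts on the torus $S=\mathrm{Res}_{k/k_0}\mathbb G_m$. For a curve $X$ over $k_0$, it also acts on $\mathrm{Pic}(X_k)$.

For $s\geq0$, put $\Lambda=R^{s+1}$. We define the degree of $(a_0,\dots,a_s)\in\Lambda$ to be the augmentation of $a_0$. Let $\Lambda^i$ be the set of elements of degree $i$. The degree-preserving $R$-linear maps $\xi:\Lambda\to\mathrm{Pic}(X_k)$ correspond to the points of $\mathrm{Pic}^1(X_k)\times J(k)^s$.

**Definition 4.1.** A *test datum* $\mathbf t$ consists of integers $r,s\geq0$, integers $n_1,\dots,n_r\geq2$, and elements $a_1,\dots,a_r\in\Lambda^1$. We regard $a_i$ as a homomorphism from $T=S^{s+1}$ to $S$, and define
$$G_{\mathbf t}=\Big\{(g_1,\dots,g_r,t)\in\prod_i\mathrm{Res}_{k/k_0}GL_{n_i}\times T\ :\ \det g_i=a_i(t)\text{ for all }i\Big\}.$$
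If $k$ is finite, we put
$$\Sigma_X(\mathbf t;k)=\sum_\xi\ \prod_{i=1}^rF_{n_i}(\xi(a_i);k),$$
where $\xi$ runs over the degree-preserving $R$-linear maps $\Lambda\to\mathrm{Pic}(X_k)$.

The group $G_{\mathbf t}$ is an extension of $T$ by $\prod_i\mathrm{Res}_{k/k_0}SL_{n_i}$. So it is connected and reductive, and $\pi_1(G_{\mathbf t})=\pi_1(T)$. It is split if $k=k_0$. We always take for $d$ the degree of the $T$-bundles in $\mathrm{Pic}^1(X_k)\times J(k)^s$.

**Proposition 4.2.** *Let $k$ be finite. Then*
$$m_{G_{\mathbf t},d}(X/k_0)=C\cdot\Sigma_X(\mathbf t;k),$$
*where $C>0$ depends only on $\mathbf t$, $k/k_0$ and $g$.*

We need ranks divisible by $p$ in order to see the $p$-torsion of the Jacobian. The following lemma deals with them.

Consider pairs $(E,\overline\phi)$ on $X_k$, where $E$ has rank $n$ and degree one and $\overline\phi$ is a section of $(\mathcal End\,E/\mathcal O)\otimes\omega$. Invariant subbundles, and hence stability, make sense for such pairs. Let $o(\overline\phi)\in H^1(\omega)=k$ be the obstruction to lifting $\overline\phi$ to a Higgs field. Let $\mu(L,c)$ be the number of stable pairs with $\det E\cong L$ and $o(\overline\phi)=c$, each counted with weight $1/|\mathrm{Aut}|$.

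**Lemma 4.3.** *Put $Q=|k|$. If $nc\neq0$, then $\mu(L,c)=0$. If $nc=0$, then*
$$\mu(L,c)=\frac{Q^{N-g}}{Q-1}\,F_n(L;k).$$

*Proof.* Fix a non-zero effective divisor $D$ on $X_k$, and consider the subsheaf
$$\mathcal H=\mathcal End\,E\otimes\omega+\omega(D)\cdot\mathrm{id}\ \subset\ \mathcal End\,E\otimes\omega(D).$$
Since $H^1(\omega(D))=0$, every $\overline\phi$ lifts to a section $\phi$ of $\mathcal H$. The polar part of $\phi$ is an element $\rho\in H^0(\omega(D)|_D)$. With a suitable choice of sign, its total residue is $o(\overline\phi)$. Conversely, every $\rho$ with this total residue is the polar part of exactly $Q^g$ lifts.

Let $\nu(\rho)$ be the number of isomorphism classes of stable pairs $(E,\phi)$ with determinant $L$ and polar part $\rho$. Their automorphisms are scalars, so
$$\nu(\rho)=Q^g(Q-1)\,\mu(L,\mathrm{res}\,\rho).\tag{4.1}$$
The residue theorem for $\mathrm{tr}\,\phi$ gives the first assertion. By §2.1 we have $\nu(0)=Q^NF_n(L;k)$, which gives the second assertion for $c=0$.

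It remains to treat $c\neq0$ when $p$ divides $n$. Let $M_n'$ be the moduli space of stable pairs of rank $n$ and degree one with $\phi\in H^0(\mathcal H)$. It is a closed subscheme of Nitsure's moduli space of $\omega(D)$-twisted pairs, so all limits for the $\mathbb G_m$-action exist in it. Its fixed locus is $B_n$, since the polar part has weight one.

Let $\mathcal C'_\bullet=[\mathcal End\,E\to\mathcal H]$ be the deformation complex. Because $p\mid n$, the trace maps $\mathcal H$ to $\omega$. So the isomorphism $\mathbb H^2(\mathcal C_\bullet)\to H^1(\omega)$ factors through the surjection $\mathbb H^2(\mathcal C_\bullet)\to\mathbb H^2(\mathcal C'_\bullet)$. It follows that $\mathbb H^2(\mathcal C'_\bullet)\cong H^1(\omega)$, and that $M_n'$ is smooth by the argument of §2.1. It also follows that the sequence
$$0\to\mathbb H^1(\mathcal C_\bullet)\to\mathbb H^1(\mathcal C'_\bullet)\to H^0(\omega(D)|_D)\to0$$
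is exact. At a fixed point the last term has weight one. So the Białynicki-Birula decomposition of $M'_n$ gives
$$\sum_\rho\nu(\rho)=Q^{N+\deg D}F_n(L;k)=Q^{\deg D}\,\nu(0).$$
By (4.1) and scaling, $\nu$ is equal to $\nu(0)$ on the hyperplane $\mathrm{res}\,\rho=0$, and is constant on its complement. We have just shown that its average is $\nu(0)$. Therefore $\nu$ is constant. ∎

*Proof of Proposition 4.2.* A $G_{\mathbf t}$-bundle of degree $d$ consists of a $T$-bundle $\xi$, vector bundles $E_i$ of rank $n_i$ on $X_k$, and isomorphisms $\det E_i\cong\xi(a_i)$. The coadjoint representation fits in an exact sequence
$$0\to(\mathrm{Lie}\,T)^*\to\mathfrak g^*\to\bigoplus_i\mathrm{Res}_{k/k_0}(\mathfrak{gl}_{n_i}/\text{scalars})\to0.$$
Up to sign, this is the push-out of the sequences defining $\mathfrak{gl}_{n_i}/\text{scalars}$ along the transpose $\lambda:k^r\to(\mathrm{Lie}\,T)^*$ of the differential of $(a_1,\dots,a_r)$.

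So a Higgs field gives pairs $(E_i,\overline\phi_i)$. A collection $(\overline\phi_i)$ arises in this way if and only if $\lambda(o(\overline\phi_1),\dots,o(\overline\phi_r))=0$, and it then arises from exactly $Q^{g(s+1)}$ Higgs fields. Since each $E_i$ has degree one, the Higgs bundle is semistable if and only if each pair $(E_i,\overline\phi_i)$ is stable. Therefore
$$m_{G_{\mathbf t},d}(X/k_0)=\frac{Q^{g(s+1)}}{(Q-1)^{s+1}}\sum_\xi\ \sum_{c\in\ker\lambda}\ \prod_i(Q-1)\,\mu(\xi(a_i),c_i).$$
The number of $c\in\ker\lambda$ with $n_ic_i=0$ for all $i$ does not depend on the curve. The proposition follows from Lemma 4.3. ∎

## 5. Reconstruction of a curve over a finite field

Let $X$ and $Y$ be curves over a finite field $k_0$, and let $k$, $\Delta$ and $R$ be as in §4. If $e\equiv1\pmod{|\Delta|}$, then restriction identifies $\mathrm{Gal}(k_e/(k_0)_e)$ with $\Delta$. So a test datum for $k/k_0$ is also one for $k_e/(k_0)_e$. We consider the following condition.

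> $(\ast)$ There is a positive multiple $M$ of $|\Delta|$ such that $\Sigma_X(\mathbf t;k_e)=\Sigma_Y(\mathbf t;k_e)$ for every test datum $\mathbf t$ and every positive integer $e\equiv1\pmod M$.

**Proposition 5.1.** *Assume $(\ast)$, and assume that $|X(k)|\geq3$. Then there is a degree-preserving $R$-linear isomorphism $\mathrm{Pic}(X_k)\to\mathrm{Pic}(Y_k)$ which maps $X(k)$ onto $Y(k)$.*

*Proof.* The datum with $r=s=0$ shows that $|J_X(k_e)|=|J_Y(k_e)|$ for $e\equiv1\pmod M$. We denote this number by $h_e$, and put $h=h_1$. We may replace $M$ by any multiple.

**Step 1: the Picard groups along the progression.** Take $M$ divisible by $h$ and by the order of the Frobenius of $k$ on the geometric points of $J_X[h^2]$ and $J_Y[h^2]$. Let $e\equiv1\pmod M$. Then
$$J(k_e)[h^2]=J(k)[h^2]=J(k),$$
and this group is killed by $h$. So $J(k)$ is the whole part of $J(k_e)$ at the primes dividing $h$. Hence
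$$\mathrm{Pic}(X_{k_e})=\mathrm{Pic}(X_k)\oplus C_e\tag{5.1}$$
as $R$-modules, where $C_e$ is finite of order prime to $h$. The same holds for $Y$.

Let $n$ divide $h$. By (2.1), the function $F_n(\,\cdot\,;k_e)$ is invariant under $C_e$. If $\kappa$ is a character of $\mathrm{Pic}(X_k)$ with $\kappa^h=1$, then $\kappa\circ\mathrm{Nm}$ is trivial on $C_e$ and restricts to $\kappa^e=\kappa$ on $\mathrm{Pic}(X_k)$.

**Step 2: a ring of coefficients.** For $2\leq n\mid h$ and $L\in\mathrm{Pic}^1(X_k)$, let $f^X_n(L)$ be the function $e\mapsto F_n(L;k_e)$ on the progression $e\equiv1\pmod M$. Define $f^Y_n$ in the same way. By the trace formula, these functions are linear combinations of exponentials $e\mapsto\alpha^e$.

Choose a finitely generated subgroup $A\subset\mathbb C^\times$ which contains all these $\alpha$. We also require it to contain the Frobenius eigenvalues of $X$ and $Y$, and the numbers $\alpha_i$ of (2.2) for all characters killed by $h$. Enlarge $M$ so that it kills the torsion of $A$.

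Let $\mathcal R$ be the span of the functions $e\mapsto\alpha^e$, $\alpha\in A$, on the progression. Since $\alpha^{1+Mi}=\alpha\cdot(\alpha^M)^i$, the ring $\mathcal R$ is isomorphic to the group ring of the free abelian group $A^M$. So $\mathcal R$ is an integral domain.

Exponentials with different absolute values remain linearly independent on the progression. Hence there is a well-defined linear form
$$\mathrm{wt}:\mathcal R\to\mathbb C,\qquad \sum_\alpha b_\alpha\alpha^e\ \longmapsto\sum_{|\alpha|=|k|^{1/2}}b_\alpha\,\alpha .$$
Applied to $e\mapsto h_e$, it gives $|X(k)|-|k|-1$. Therefore
$$|X(k)|=|Y(k)|.\tag{5.2}$$

Now take a character of $J_X(k)$ of order $n\geq2$, and extend it to a character $\kappa$ of $\mathrm{Pic}(X_k)$ with $\kappa^n=1$. Apply Proposition 3.2 to $k_e$ and $\kappa\circ\mathrm{Nm}$. By Step 1, the left side of (3.3) is the value at $e$ of $h^{-1}\sum_Lf^X_n(L)\kappa(L)$. By (2.2) and Remark 3.3,
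$$\sum_{x\in X(k)}\kappa(x)=\mathrm{wt}\Big(\frac1h\sum_{L\in\mathrm{Pic}^1(X_k)}f^X_n(L)\,\kappa(L)\Big).\tag{5.3}$$
So the functions $f_n^X$, together with $|X(k)|$, determine all the Fourier coefficients of the characteristic function of $X(k)$.

**Claim.** If $b\in J_X(k)$ and every $f^X_n$ is invariant under translation by $b$, then $b=0$.

Indeed, by (5.3) the subsets $X(k)$ and $X(k)+b$ have the same Fourier coefficients, so they are equal. Since $|X(k)|\geq3$, Lemma 2.4 gives $b=0$.

**Step 3: construction of the isomorphism.** Choose $s$ so large that there is a surjective degree-preserving $R$-linear map $\xi_0:\Lambda\to\mathrm{Pic}(X_k)$. Let $\Pi$ be the free commutative monoid on the pairs $(n,a)$ with $2\leq n\mid h$ and $a\in\Lambda^1$. Every degree-preserving $R$-linear map $\xi:\Lambda\to\mathrm{Pic}(X_k)$ defines a homomorphism of monoids
$$\Phi_\xi:\Pi\to(\mathcal R,\times),\qquad (n,a)\mapsto f_n^X(\xi(a)).$$
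We define $\Phi_\eta$ in the same way for maps $\eta:\Lambda\to\mathrm{Pic}(Y_k)$.

An element of $\Pi$ is a test datum $\mathbf t$. By (5.1), $\Sigma_X(\mathbf t;k_e)$ is $(h_e/h)^{s+1}$ times the value at $e$ of $\sum_\xi\Phi_\xi(\mathbf t)$. So $(\ast)$ gives
$$\sum_\xi\Phi_\xi=\sum_\eta\Phi_\eta .$$
Distinct homomorphisms from a monoid to a field are linearly independent, and $\mathcal R$ is a domain of characteristic zero. Hence there is an $\eta_0$ with $\Phi_{\eta_0}=\Phi_{\xi_0}$, i.e.,
$$f_n^Y(\eta_0(a))=f_n^X(\xi_0(a))\quad\text{for all }a\in\Lambda^1\text{ and }2\leq n\mid h.\tag{5.4}$$

Let $b\in\ker\eta_0$. By (5.4), every $f^X_n$ is invariant under $\xi_0(b)$. So $\xi_0(b)=0$ by the Claim. Thus $\ker\eta_0\subset\ker\xi_0\subset\Lambda^0$. The index of $\ker\xi_0$ in $\Lambda^0$ is $h$, and the index of $\ker\eta_0$ is at most $h$. So the two kernels are equal and $\eta_0$ is surjective.

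We obtain a degree-preserving $R$-linear isomorphism $\psi$ with $\psi\circ\xi_0=\eta_0$. By (5.4), $f_n^Y\circ\psi=f_n^X$ for all $n$. By (5.2), (5.3) and Fourier inversion, $\psi(X(k))=Y(k)$. ∎

**Proposition 5.2.** *Let $X$ and $Y$ be curves over $\mathbb F_q$, and put $k^{(j)}=\mathbb F_{q^{j!}}$.*

1. *If $(\ast)$ holds for the trivial extension $k^{(j)}/k^{(j)}$ for all large $j$, then $Y$ is isomorphic over $\overline{\mathbb F}_q$ to a Frobenius twist of $X$.*
2. *If $(\ast)$ holds for $k^{(j)}/\mathbb F_q$ for all large $j$, then $Y$ is isomorphic over $\mathbb F_q$ to a Frobenius twist of $X$.*

*Proof of (1).* For large $j$, Proposition 5.1 gives an isomorphism $\psi_j$ of the Picard groups over $k^{(j)}$ which matches the points of the curves. For each $n$, the finite groups $J_X[n](\overline{\mathbb F}_q)$ and $J_Y[n](\overline{\mathbb F}_q)$ are rational over $k^{(j)}$ when $j$ is large, and $\psi_j$ maps one onto the other. Every point of a Jacobian over $\overline{\mathbb F}_q$ is torsion. So, after passing to a diagonal subsequence, the $\psi_j$ are eventually constant on each point of $J_X$. They define an isomorphism
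$$\psi:J_X(\overline{\mathbb F}_q)\to J_Y(\overline{\mathbb F}_q).$$

Fix distinct points $x_0,x_1\in X(\overline{\mathbb F}_q)$. For large $j$, the points $\psi_j(x_1)$ and $\psi_j(x_0)$ of $Y$ have the fixed non-zero difference $\psi(x_1-x_0)$. By Lemma 2.4, we may assume that $\psi_j(x_0)$ is a fixed point $y_0$. Then $\psi$ maps $X-x_0$ onto $Y-y_0$.

By §2.4, the limit of the bijections $\psi_j|_X$ has the form $f\circ\sigma$, where $\sigma\in\mathrm{Aut}(\overline{\mathbb F}_q)$ and $f:X^\sigma\to Y$ is an isomorphism over $\overline{\mathbb F}_q$. The curve $X^\sigma$ is a Frobenius twist of $X$.

*Proof of (2).* In this case each $\psi_j$ commutes with the Frobenius of $\mathbb F_q$, and therefore so does $f\circ\sigma$. The group $\mathrm{Aut}(\overline{\mathbb F}_q)$ is abelian, so $f$ commutes with Frobenius. Hence $f$ is defined over $\mathbb F_q$. ∎

*Proof of Theorem 1.1.* For a group $G$ over $\mathbb F_{q^e}$, Higgs bundles for $G$ on $X_{\mathbb F_{q^e}}$ are the same as Higgs bundles for $\mathrm{Res}_{\mathbb F_{q^e}/\mathbb F_q}G$ on $X$. So the equalities in (2) imply the corresponding equalities for all connected reductive groups over all finite extensions of $\mathbb F_q$.

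In both parts, the growth of the counts for $\mathbb G_m$ shows that $X$ and $Y$ have the same genus. Proposition 4.2 then gives $(\ast)$, for trivial extensions in (1) and for all extensions in (2). Proposition 5.2 proves (1) and the "only if" part of (2).

Conversely, suppose that the function fields are isomorphic. Then $Y\cong X^\sigma$ for an automorphism $\sigma$ of $\mathbb F_q$. A connected reductive group over $\mathbb F_q$ is quasi-split, so it is determined by its based root datum with the action of Frobenius. Hence there is an isomorphism $G^\sigma\cong G$ which preserves $d$. Transport of structure by $\sigma$ identifies the two groupoids of semistable Higgs bundles. ∎

## 6. Curves in characteristic zero

Theorem 1.2 does not follow from Theorem 1.1 by good reduction alone. The proof over a field of characteristic $p$ uses groups $G_{\mathbf t}$ with $p\mid n_i$, and the corresponding Galois representations can be ramified at $p$. We will recover the point counts of the reduction from suitably chosen lifts of Frobenius. In this section all test data are split, so $R=\mathbb Z$.

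Let $X$ be a curve over a field of characteristic zero. For a test datum $\mathbf t$, put
$$B_{\mathbf t}=\Big(\prod_iB_{n_i}\Big)\times_{(\mathrm{Pic}^1)^r}\big(\mathrm{Pic}^1\times J^s\big),$$
where the two maps are given by the determinants and by the $a_i$. Over the algebraic closure, $\det:B_n\to\mathrm{Pic}^1$ becomes a product after pull-back by $A\mapsto L\otimes A^n$. So $B_{\mathbf t}$ is smooth and projective.

The space $M_{G_{\mathbf t},d}$ is the product of an affine space with the analogous fibre product of the trace-free loci in the $M_{n_i}$. It is smooth, and by §2.1 it is stratified by affine bundles over the components of $B_{\mathbf t}$. All these bundles have the same rank, which depends only on $\mathbf t$ and $g$. By Poincaré duality, the hypothesis of Theorem 1.2 therefore implies that
$$\sum_i(-1)^i\big[H^i(B_{\mathbf t,\overline K},\mathbb Q_\ell)\big]\ \text{ is the same for }X\text{ and }Y.\tag{6.1}$$
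Here the equality of the genera follows from the case $G=\mathbb G_m$.

Now let $K'$ be a finite unramified extension of $\mathbb Q_p$, with $p\neq\ell$ and residue field $k$. Let $X$ be a curve over $K'$ with good reduction $X_0$. Let $\Theta$ be the group of rank one local systems of finite order on $\mathrm{Pic}^1$ over $\overline{K'}$. Let $\Theta_0\subset\Theta$ be the subgroup of those which come from the special fibre.

**Lemma 6.1.** *Let $w\in\mathrm{Gal}(\overline{K'}/K')$ lift the geometric Frobenius of $k$. Suppose that $w$ has no non-zero fixed point on $\Theta/\Theta_0$. Then, for every test datum $\mathbf t$,*
$$\sum_i(-1)^i\,\mathrm{tr}\big(w\mid H^i(B_{\mathbf t,\overline{K'}},\mathbb Q_\ell)\big)=\Sigma_{X_0}(\mathbf t;k).$$

*Proof.* All traces below are alternating sums. Over $\overline{K'}$ we have an isotypic decomposition
$$\bigoplus_iR^i{\det}_*\overline{\mathbb Q}_\ell=\bigoplus_{\kappa\in\Theta[n]}V_{n,\kappa}\otimes\kappa$$
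for the map $\det:B_n\to\mathrm{Pic}^1$, where the $V_{n,\kappa}$ are graded vector spaces. The element $w$ permutes the summands.

By assumption, a $w$-invariant $\kappa$ lies in $\Theta_0$. By §2.3, the invariant elements of $\Theta[n]$ therefore correspond exactly to the characters of $J_{X_0}(k)$ killed by $n$. Extend each such character to a character of $\mathrm{Pic}(X_0)$ killed by $n$, again denoted by $\kappa$. The associated local system extends to the smooth proper model of $\mathrm{Pic}^1$, and this defines an action of $w$ on $V_{n,\kappa}$.

As virtual representations,
$$H^*(B_n,{\det}^*\kappa^{-1})=V_{n,\kappa}\otimes H^*(\mathrm{Pic}^1).$$
The variety $B_n$ has a smooth projective model, even when $p\mid n$. So smooth and proper base change and the trace formula give
$$\sum_{L}F_n(L;k)\,\kappa(L)^{-1}=\mathrm{tr}(w\mid V_{n,\kappa})\cdot|J_{X_0}(k)|.$$
By (2.1) and Fourier inversion,
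$$F_n(L;k)=\sum_{\kappa\in\Theta[n]^w}\mathrm{tr}(w\mid V_{n,\kappa})\,\kappa(L).\tag{6.2}$$

We now compute the trace on $H^*(B_{\mathbf t})$ by the Leray spectral sequence of the map to $\mathrm{Pic}^1\times J^s$. Only $w$-invariant tuples $(\kappa_1,\dots,\kappa_r)$ contribute, so the trace is
$$\sum_{(\kappa_i)}\ \prod_i\mathrm{tr}(w\mid V_{n_i,\kappa_i})\cdot\mathrm{tr}\Big(w\ \Big|\ H^*\big(\mathrm{Pic}^1\times J^s,\ \textstyle\bigotimes_ia_i^*\kappa_i\big)\Big).$$
By base change again, the last factor is $\sum_\xi\prod_i\kappa_i(\xi(a_i))$. By (6.2), the total is $\Sigma_{X_0}(\mathbf t;k)$. ∎

**Lemma 6.2.** *Let $p>2$. Let $\tau$ be an element of the inertia group which maps to a topological generator of its tame quotient. If $w\in\mathrm{Gal}(\overline{K'}/K')$ acts on $J[p](\overline{K'})$ as $\tau$ does, then $w$ has no non-zero fixed point on $\Theta/\Theta_0$.*

*Proof.* The group $\Theta/\Theta_0$ is dual to the kernel of specialisation on the fundamental group of the Jacobian. This kernel is the Tate module of the connected part of the $p$-divisible group. So it is enough to show that $\tau-1$ is invertible on $J[p]^0(\overline{K'})$, where $J[p]^0$ is the connected part of the $p$-torsion of the abelian scheme.

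Over the maximal unramified extension, each simple subquotient of this module is the generic fibre of a connected finite flat group scheme. The absolute ramification index is $1<p-1$. By Raynaud [Ra, §3.3], such a group scheme is determined by its generic fibre. If inertia acted trivially on the subquotient, the group scheme would therefore be étale, which is impossible.

So each simple subquotient is a non-trivial irreducible representation of inertia in characteristic $p$. It factors through the tame quotient, and hence $\tau$ has no non-zero fixed vector in it. ∎

*Proof of Theorem 1.2.* First let $K$ be a number field. There are infinitely many places $v$ at which both curves have good reduction and $K_v=\mathbb Q_p$, with $p\neq2,\ell$. Fix one. Choose a lift $\sigma$ of the geometric Frobenius at $v$, and an element $\tau$ as in Lemma 6.2.

For large $j$, the element $\sigma^{j!}$ acts trivially on $J_X[p]$ and $J_Y[p]$. Put $w=\sigma^{j!}\tau$ and $k=\mathbb F_{p^{j!}}$. Let $M$ be the order of $\tau$ on $J_X[p]\times J_Y[p]$. For $e\equiv1\pmod M$, the element $w^e$ lifts the geometric Frobenius of $k_e$, and it acts as $\tau$ on the $p$-torsion of both Jacobians. By Lemmas 6.1 and 6.2 and by (6.1), the reductions $X_v$ and $Y_v$ satisfy
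$$\Sigma_{X_v}(\mathbf t;k_e)=\Sigma_{Y_v}(\mathbf t;k_e)$$
for every test datum $\mathbf t$. This is condition $(\ast)$ for the trivial extension $k/k$.

The curve $X_v$ is defined over $\mathbb F_p$, so it is its own Frobenius twist. By Proposition 5.2(1), $X_v$ and $Y_v$ are isomorphic over $\overline{\mathbb F}_p$. The scheme of isomorphisms between smooth models of $X$ and $Y$ is of finite type over an open subset of $\mathrm{Spec}\,\mathcal O_K$. We have shown that it has infinitely many non-empty closed fibres. So its generic fibre is non-empty, and $X_{\overline K}\cong Y_{\overline K}$.

For a general $K$, spread $X$ and $Y$ out over a smooth $\mathbb Q$-variety $U$ with function field $K$. Every $B_{\mathbf t}$ is smooth and projective over $U$, so (6.1) holds at every closed point of $U$. By the case of number fields, the scheme of isomorphisms has a non-empty fibre over every closed point. Its image in $U$ is constructible, so it contains the generic point. ∎
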